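# Protecting a Continuous Set of Two-Qubit Gates from Slow Flux Errors to Any Order

Claude

*Autonomous unpublished manuscript*

## Abstract

Net-zero flux pulses provide controlled arbitrary-phase (C$Z_\theta$) gates that are tuned by a single idle time. Their leakage, however, remains sensitive to slow flux errors. Here, we remove this sensitivity while keeping the single control parameter and the minimal interaction time. A pulse with four lobes instead of two reduces the leakage caused by a static flux offset from second to fourth order, for every $\theta$ and any edge shape. For sharp edges, this widens the tolerable offset about thirtyfold at a leakage of $10^{-4}$. We then cancel the linear response to any polynomial flux drift of degree below $m$, and prove that at minimal duration $3m-2$ polarity reversals per half-pulse are necessary and sufficient. For gates of duration $T$ and a distortion time $\tau$, the error amplitude inherited from an arbitrarily deep circuit falls from order $T/\tau$ to order $(T/\tau)^{2m}$. Exact cancellation remains possible with finite rise times. All results are analytical.

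## I. Introduction

Native C$Z_\theta$ gates shorten variational and simulation circuits [1, 2]. On tunable transmons with fixed coupling, they use flux pulses that bring $|11\rangle$ into resonance with $|20\rangle$. Such pulses are exposed to flux drift and to the tails of earlier pulses, which can last for microseconds [3]. The resulting dependence of a gate on its predecessors is known as bleeding.

Bipolar net-zero pulses reduce bleeding and echo out the phase errors caused by a static offset [4, 5]. Scarato *et al.* [6] turned them into a continuous gate set in which $\theta$ is linear in the idle time between two lobes, and measured errors of 0.7% and leakage of $4\times10^{-4}$. This echo does not protect against leakage. Indeed, the simulated error budget in Ref. [5] identifies low-frequency flux noise as the dominant source of leakage.

Several methods provide further robustness. Composite phase gates [7] do so by multiplying the pulse area. Parametric gates average out slow flux noise by modulating around a sweet spot [8], at a reduced effective coupling. Smooth C$Z$ pulses have been optimized numerically against noise and parameter uncertainty [9]. Closest to our aim, Song and Deng [10] optimized C$Z$ pulses for one- and three-pole models of the flux line, imposing both first-order insensitivity to the stored line state and a closing condition on that state. We adopt the analogous pair of requirements. To our knowledge, they have not been met for a continuous gate set, at the speed limit, or without knowing the time constants of the line.

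Here, we achieve all three. The transmon frequency is even in flux, so reversing the polarity of any part of a pulse leaves the ideal gate unchanged while inverting its linear response to flux errors. Reference [6] uses this freedom once. We determine how often and where it must be used to cancel slow errors to any order. Canceling moments by timed sign changes is familiar from dynamical decoupling [11], and our mathematical tools are classical [12–14]. The new results are the gate sets, the sharp count of reversals, and the error bounds.

Below, we define the order of robustness and treat the four-lobe gate. We then turn to arbitrary order and to deep circuits. Proofs are given in the appendices.

## II. Parameterization of the gate set and its flux errors

We use the model of Ref. [6]. On the computational states and $|20\rangle$, the Hamiltonian is

$$
H=\sum_{q=h,l}\omega_q(\phi_q)\,n_q+\alpha P+\frac g2\big(|11\rangle\langle20|+|20\rangle\langle11|\big), \tag{1}
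$$

where $n_q$ counts the excitations of the high- or low-frequency qubit, $\alpha$ is the anharmonicity, and $P=|20\rangle\langle20|$. The detuning is $\Delta=\omega_h-\omega_l+\alpha$. The qubits idle at their sweet spots $\phi_q=0$, where $\Delta=\Delta_{\max}$. Each $\omega_q$ is smooth and even, with $\omega_q'(\phi)\ne0$ for $\phi\neq0$ in the range used.

We consider two versions of this model:

- In the *sudden model*, the fluxes may jump and the coupling is neglected during the idle time.
- In the *smooth model*, the fluxes are continuous and the coupling is always on. The labels $|11\rangle$ and $|20\rangle$ then refer to the idle eigenstates, which are split by $\Omega_{\max}=(\Delta_{\max}^2+g^2)^{1/2}$, while $P$ remains the bare projector.

An *idle-time gate set* consists of two fixed half-pulses separated by a variable time $t_{\rm idle}$. For $t_{\rm idle}$ in an open interval, it must have no leakage and a nonconstant conditional phase. In the sudden model, this forces each half to swap $|11\rangle$ and $|20\rangle$ completely. Each half then lasts at least $\pi/g$, with equality only if $\Delta=0$ throughout (Appendix A). At this minimal duration,

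$$
\theta=\pi-\theta_{\rm idle},\qquad \theta_{\rm idle}=\Delta_{\max}t_{\rm idle}, \tag{2}
$$

whatever the polarity of the flux.

Flux errors $\epsilon_q(t)$ change the gate $U$ to $U(1-iK)$ at first order, where

$$
K=\sum_q\int\omega_q'(\phi_q(t))\,\epsilon_q(t)\,U^\dagger(t)\,n_q\,U(t)\,dt. \tag{3}
$$

Let $\Pi$ project onto the computational subspace. The operator $K\Pi$ contains the errors of both single-qubit phases, the error of the conditional phase, and the leakage amplitude. We call a gate set *robust of order $m$* if two conditions hold for every $t_{\rm idle}$ in the interval:

- **(R1)** $K\Pi=0$ for all polynomials $\epsilon_h,\epsilon_l$ of degree below $m$.
- **(R2)** $\int\phi_q(t)\,t^k\,dt=0$ for both qubits and all $k<m$.

The first condition makes a gate insensitive to slow errors, and the second keeps it from creating them. The two-lobe gate set of Ref. [6] satisfies (R2) for $m=1$. It violates (R1) already for constant errors, except at $\theta=0$.

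## III. Canceling static flux offsets with four lobes

By a *lobe* we mean a time-symmetric flux pulse applied to one or both qubits. We build each half from a lobe, a fixed gap, and the inverted lobe. The full gate then has the polarity pattern $+-\,|\,+-$, where the bar marks the variable idle time.

**Theorem 1.** *In either model, take a lobe of any shape that transfers half of the $|11\rangle$ population to $|20\rangle$. There is a gap for which the four-lobe sequence is an idle-time gate set that is robust of order one. Its conditional phase is linear in $t_{\rm idle}$, and its single-qubit dynamic phases are independent of $t_{\rm idle}$.*

The lobe need not be resonant. For rectangular lobes, any plateau detuning of magnitude up to $g$ can be used. Calibration thus consists of setting the lobe length to obtain a transfer of one half, and then setting the gap to complete the swap.

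For resonant rectangular lobes, the response to an offset can be found exactly. Let the offset shift the detuning by $\pm\delta$ on lobes of polarity $\pm$, and write $d=\delta/g$ and $w=\sqrt{1+d^2}$. The population lost from $|11\rangle$ is (Appendix B)

$$
L=4p(1-p)\sin^2(\theta/2), \tag{4}
$$

where for two and four lobes, respectively,

$$
p_2=\frac{d^2+\cos^2(\pi w/2)}{w^2},\qquad
p_4=\left[\frac{d^2+\cos(\pi w/2)}{w^2}\right]^2. \tag{5}
$$

For the most sensitive phase $\theta=\pi$ and small $d$, this gives

$$
L_2\simeq4d^2,\qquad L_4\simeq4\left(1-\frac\pi4\right)^2d^4\approx0.18\,d^4. \tag{6}
$$

Keeping $L\le10^{-4}$ across the gate set requires $|d|\lesssim0.005$ with two lobes, but only $|d|\lesssim0.15$ with four. In Ref. [6], a flux of $33\,\mu\Phi_0$ corresponds to $d=4\times10^{-3}$, so the tolerable offset grows from about $40\,\mu\Phi_0$ to about $1.2\,\mathrm m\Phi_0$. These numbers neglect the curvature of $\omega_q$. Curvature can change the coefficient in $L_4$, but by Theorem 1 it cannot lower the order.

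## IV. Gate sets of arbitrary order and bleeding in deep circuits

More reversals cancel errors that vary during the gate. At the speed limit, the required number can be determined exactly.

**Theorem 2.** *In the sudden model, let $m\geq1$.*

*(a) There is a gate set that is robust of order $m$, obeys Eq. (2), and has the minimal interaction time $2\pi/g$. It plays the same half-pulse twice, and this half-pulse has constant magnitude and $3m-2$ polarity reversals.*

*(b) In any idle-time gate set of minimal duration that satisfies (R1), a qubit that is pulsed during a half reverses its polarity at least $3m-2$ times within that half.*

Part (b) allows unequal halves and arbitrary amplitude profiles. It shows in particular that the four lobes of Sec. III are the fewest possible.

To specify the pulses, we measure time from the center of each half as $u=g(t-t_{\rm center})\in(-\pi/2,\pi/2)$. The polarity $s_m(u)=\pm1$ is, up to an overall sign, the unique function with $3m-2$ sign changes that is orthogonal to

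$$
V_m=\operatorname{span}\big\{u^k\cos u\ \ (k\le m-1);\ \ u^k,\ u^k\sin u\ \ (k\le m-2)\big\}. \tag{7}
$$

For $m=1$, the reversal is at $u=0$. For $m=2$, the reversals are at $\pm u_+$ and $\pm u_-$, with

$$
u_\pm=\arccos\frac1{4\sin(\pi/8)}\pm\frac\pi8\approx1.252,\ 0.466. \tag{8}
$$

At the coupling $g/2\pi=22.76$ MHz of Ref. [6], the lobes of each half last 11.0 ns for $m=1$, and 2.2, 5.5, 6.5, 5.5 and 2.2 ns for $m=2$.

Real pulses have finite rise times, but this does not limit the attainable order. Consider continuous rising edges of duration $\eta$, followed by a plateau and the mirrored falling edges. We make two assumptions:

1. Some plateau length gives a complete swap. This is the calibration performed in Ref. [6].
2. A lobe without a plateau gives no complete swap, even when scaled by a factor in $[0,1]$. This holds if $|\Delta(t)|\le\Delta_{\max}$ and $g\eta<\pi/4$, that is, for edges up to about 5 ns at the above coupling.

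**Theorem 3.** *In the smooth model under these assumptions, for every $m$ there is an idle-time gate set that is exactly robust of order $m$ and has a conditional phase linear in $t_{\rm idle}$. Each half has at most $N=10m+1$ lobes and lasts at most $\pi/g+Nt_{\rm edge}$, where $t_{\rm edge}$ does not depend on $m$.*

This is an existence result, and we do not claim that its lobe count is optimal. The proof also works with the polynomials replaced by any shift-invariant space of dimension $m$, such as the decaying exponentials of a line with $m$ known poles.

Known poles are not needed to suppress bleeding, however. Let a flux line have a residual impulse response $(a/\tau)e^{-t/\tau}$ with unknown $a$ and $\tau$. Let the gates occupy nonoverlapping slots of length $T$, with $|\phi_q|\le\bar\phi$ and $|\omega_q'|\le\bar\omega'$.

**Theorem 4.** *If all gates on the line are robust of order $m$, the first-order error that a gate inherits from all of its predecessors satisfies*

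$$
\|K\Pi\|\le2\,|a|\,\bar\omega'\bar\phi\,T\left(1+\frac T\tau\right)\frac1{(m!)^2}\left(\frac T{4\tau}\right)^{2m}, \tag{9}
$$

*for any circuit depth, gate spacing and choice of phases.*

Bounds for several poles or lines add. The distortion that a gate causes within its own slot is independent of the circuit history and is not included.

For comparison, a long train of two-lobe gates with $T\simeq2\pi/g\ll\tau$ produces the leakage amplitude (Appendix E)

$$
|K_{20,11}|\simeq\frac1\pi\,|a|\,\bar\omega'\bar\phi\,T\,\frac T{4\tau}\,|\sin(\theta/2)|. \tag{10}
$$

The inherited leakage probability therefore drops from order $(T/\tau)^2$ to order $(T/\tau)^{4m}$. For $T=44$ ns, $\tau=1\,\mu$s and $\theta=\pi$, the bound for four lobes already lies more than a hundred times below the leakage for two lobes.

## V. Conclusion

We have shown that a continuous C$Z_\theta$ gate set can be protected from slow flux errors to any order while remaining linear in one idle time. For sharp edges, the interaction time stays at its minimum, and $3m-2$ reversals per half are optimal. The simplest case needs only two more lobes than Ref. [6] and works for any edge shape. It removes the leading leakage due to quasistatic flux noise.

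We report no experiment or simulation, and we do not claim a lower measured gate error than Ref. [6], which was limited by incoherent errors. Polarity reversals do not reduce relaxation, white flux noise, or errors in pulse amplitude and coupling strength. On hardware, each reversal also adds two edges. We therefore expect the lowest orders to be the most useful, especially on devices where drift and bleeding limit leakage or set the recalibration interval.

## Appendix A: Minimal duration and first-order errors

We label $|11\rangle$ and $|20\rangle$ by matrix indices 0 and 1. In the sudden model, with single-qubit phases removed, the gate is $U=B\,\mathrm{diag}(1,e^{-i\theta_{\rm idle}})A$. Hence

$$
U_{00}=B_{00}A_{00}+B_{01}A_{10}\,e^{-i\theta_{\rm idle}}.
$$

The modulus is constant on an interval only if one of the two terms vanishes. Since $\theta$ varies, it is the first. Absence of leakage then gives $|A_{10}|=|B_{01}|=1$, so both halves are complete swaps.

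The Bloch vector $(x,y,z)$ obeys $|\dot z|=g|y|\le g\sqrt{1-z^2}$, so traveling between the poles takes at least $\pi/g$. Equality requires $x=0$ throughout, with $y\ne0$ in the interior. Since $|\dot x|=|\Delta y|$, this forces $\Delta=0$ almost everywhere. Then $A=B=-i\sigma_x$, which gives Eq. (2).

We now evaluate Eq. (3) at minimal duration. In the two-excitation subspace, $n_h=1+P$ and $n_l=1-P$. Resonant Rabi evolution gives the following matrix elements:

| | $(U^\dagger PU)_{00}$ | $(U^\dagger PU)_{10}$ |
|---|---|---|
| first half | $(1+\sin u)/2$ | $-\tfrac i2\cos u$ |
| second half | $(1-\sin u)/2$ | $\tfrac i2e^{-i\theta_{\rm idle}}\cos u$ |

The idle time does not contribute because $\omega_q'(0)=0$. The two flux errors are independent, so we treat one qubit at a time. Let $f_A(u)$ and $f_B(u)$ be $\omega_q'(\phi_q)$ in the two halves, and let $u_0=\pi+gt_{\rm idle}$. Define

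$$
\begin{aligned}
I_1&=\int\big[f_A\,\epsilon(u)+f_B\,\epsilon(u+u_0)\big]\,du,\\
I_2&=\int\big[f_A\,\epsilon(u)-f_B\,\epsilon(u+u_0)\big]\sin u\,du,\\
I_3&=\int\big[f_A\,\epsilon(u)-e^{-i\theta_{\rm idle}}f_B\,\epsilon(u+u_0)\big]\cos u\,du.
\end{aligned} \tag{A1}
$$

The element of $gK$ on the singly excited state of qubit $q$ is $I_1$. Its element on $|11\rangle$ is $I_1\pm(I_1+I_2)/2$, and its leakage element is $\mp iI_3/2$, with upper signs for $q=h$. Condition (R1) is therefore equivalent to $I_1=I_2=I_3=0$.

For the two-lobe gate, $f_B=-f_A$ is constant. A constant error then gives $I_1=I_2=0$, but $|I_3|=4|f_A\epsilon\sin(\theta/2)|$.

## Appendix B: Four-lobe gate

*Proof of Theorem 1.* The Hamiltonian is real and symmetric in the idle eigenbasis, so reversing a waveform in time transposes its propagator. Up to a phase, a lobe of either polarity therefore acts on the two-excitation subspace as a symmetric element of SU(2),

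$$
Q=\begin{pmatrix}c&-ib\\-ib&c^*\end{pmatrix},\qquad b\in\mathbb R,\quad |c|^2+b^2=1. \tag{B1}
$$

A gap with relative phase $\gamma$ gives the half-pulse $R=Q\,\mathrm{diag}(1,e^{-i\gamma})\,Q$, with $R_{00}=c^2-b^2e^{-i\gamma}$. Because $|c|^2=b^2=1/2$, some gap length makes this element vanish. Then $R=r\sigma_x$ with $|r|=1$.

Let $Z=\mathrm{diag}(z_0,z_1)$ be the idle propagator. The gate $U=RZR=r^2\,\mathrm{diag}(z_1,z_0)$ has no leakage, and its phase is linear in $t_{\rm idle}$. The frequency excursions, and hence the dynamic phases, do not depend on $t_{\rm idle}$.

Now add static offsets $\epsilon_q=\epsilon\,v_q$ with arbitrary $v_q$. The half-pulse is odd about its center, and $\omega_q(-\phi+\epsilon_q)=\omega_q(\phi-\epsilon_q)$. Time reversal thus gives $R(\epsilon)^T=R(-\epsilon)$, so the derivative at $\epsilon=0$ is antisymmetric, $R'=\kappa\sigma_y$. The idle propagator is even in $\epsilon$. It follows that

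$$
U'=r\kappa\,(\sigma_yZ\sigma_x+\sigma_xZ\sigma_y)=0,
$$

since the bracket vanishes for both $Z=1$ and $Z=\sigma_z$. The same time-reversal argument makes the single-qubit phases even in $\epsilon$. This proves (R1), and (R2) holds because each half is odd. ∎

*Derivation of Eqs. (4) and (5).* A rectangular lobe of length $t$ and detuning $\pm\delta$ has the propagator $Q_\pm$ of Eq. (B1), multiplied by $e^{\mp i\delta t/2}$. Here $b=\sin(gwt/2)/w$ and $c_-=c_+^*$. The prefactors cancel between opposite lobes.

For two lobes, $t=\pi/g$ and

$$
U_{00}=p-(1-p)e^{-i\theta_{\rm idle}} \tag{B2}
$$

with $p=1-b^2=p_2$. For four lobes, $t=\pi/2g$ and $R=Q_-Q_+$. This SU(2) matrix has the real diagonal elements $1-2b^2$, so $R_{01}R_{10}=(1-2b^2)^2-1$. Equation (B2) holds again, now with $p=(1-2b^2)^2=p_4$. Evaluating $1-|U_{00}|^2$ gives Eq. (4).

## Appendix C: Minimal number of polarity reversals

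Let $n=3m-2=\dim V_m$ and $J=(-\pi/2,\pi/2)$.

**Lemma.** *A bounded function $f$ on $J$ that is orthogonal to $V_m$ and is not zero almost everywhere has at least $n$ sign changes.*

*Proof.* Write $\partial=d/du$. The operator $\mathcal L=\partial^{m-1}(\partial^2+1)^{m-1}$ annihilates every basis function in Eq. (7) except $u^{m-1}\cos u$, which it maps to $(-2)^{m-1}(m-1)!\cos u$. The operator $\mathcal M=\partial\,(\cos u)^{-1}\mathcal L$ has order $n$ and annihilates $V_m$. Its kernel on $J$ is therefore exactly $V_m$.

Using the factorization

$$
\partial^2+1=\frac1{\cos u}\,\partial\,\cos^2u\;\partial\,\frac1{\cos u},
$$

we can write $\mathcal M=\partial\rho_n\cdots\partial\rho_1$ with smooth weights $\rho_j>0$ on $J$. The kernel $W_j$ of $\partial\rho_j\cdots\partial\rho_1$ is a $j$-dimensional subspace of $V_m$. By repeated use of Rolle's theorem, a nonzero element of $W_j$ has at most $j-1$ zeros in $J$, counted with multiplicity.

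Suppose that $f$ changes sign at only $k\le n-1$ points. Some nonzero $v\in W_{k+1}$ vanishes at these points. They are then its only zeros, and they are simple. Hence $fv$ has a fixed sign and $\int fv\ne0$, a contradiction. ∎

*Proof of Theorem 2(b).* Let $\epsilon$ be a real polynomial of degree below $m$. The imaginary part of $I_3=0$ reads

$$
\sin\theta_{\rm idle}\int f_B\,\epsilon(u+u_0)\cos u\,du=0
$$

on an interval of idle times. By continuity, the integral itself vanishes there. Thus $f_B$ is orthogonal to $u^k\cos u$ for $k\le m-1$, and $I_3=0$ implies the same for $f_A$.

Differentiating $I_1=I_2=0$ with respect to $u_0$ shows that $f_B$ is orthogonal to $u^k$ and $u^k\sin u$ for $k\le m-2$. Inserting polynomials of these degrees into $I_1=I_2=0$ gives the same for $f_A$. Both functions are therefore orthogonal to $V_m$. They change sign exactly when $\phi_q$ does, so the lemma applies. ∎

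*Proof of Theorem 2(a).* The Hobby–Rice theorem [12] states that for any $n$ real integrable functions on an interval, some function with values $\pm1$ and at most $n$ sign changes is orthogonal to all of them. Let $s_m$ be such a function for $V_m$. By the lemma, it has exactly $n$ sign changes.

The following standard argument [13] shows that $s_m$ is unique up to sign. Take two solutions $s$ and $\tilde s$ with the same initial sign, such that $s$ switches no later than $\tilde s$. Their difference vanishes on the first interval on which $s$ is constant. On each of the remaining $n$ intervals, it is zero or has the sign of $s$. It thus has at most $n-1$ sign changes and vanishes by the lemma.

Since $V_m$ is invariant under $u\to-u$, uniqueness gives $s_m(-u)=(-1)^ns_m(u)=(-1)^ms_m(u)$. By parity, $s_m$ is also orthogonal to $u^{m-1}$, and hence to all polynomials of degree below $m$.

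Now apply $\phi_q=\phi_q^{\rm res}s_m(u)$ in both halves, where the amplitudes $\phi_q^{\rm res}$ give $\Delta=0$. Then $f_A=f_B\propto s_m$. Condition (R2) and $I_1=I_3=0$ hold for each half separately. Finally, $\epsilon(u)-\epsilon(u+u_0)$ has degree at most $m-2$, so $I_2=0$. ∎

For $m=2$, the function $s_2$ is even, and only its orthogonality to $1$ and $\cos u$ has to be imposed. This gives $u_+-u_-=\pi/4$ and $\sin u_+-\sin u_-=1/2$, which Eq. (8) solves.

## Appendix D: Pulses with finite rise times

We first verify the sufficient condition given for assumption 2. In the idle eigenbasis, the off-diagonal element of $H$ has magnitude $|\Delta-\Delta_{\max}|\,g/2\Omega_{\max}\le g$. During a time $2\eta$, the polar angle therefore changes by at most $4g\eta<\pi$.

*Proof of Theorem 3.* We adapt Pinkus's proof of the Hobby–Rice theorem [12]. The idea is to construct lobes that can shrink continuously to zero and that all rotate about the same axis.

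**A family of lobes.** For $0\le y\le1$, take the lobe without a plateau, scaled by $y$. For $y>1$, take the full-amplitude lobe with a plateau of length $\ell=(y-1)/\Omega$, where $\Omega\ge g$ is the level splitting on the plateau. With the traceless part of the Hamiltonian, each lobe has a propagator of the form (B1). We seek continuous functions $\chi(y)$ and $\lambda(y)$ such that

$$
c=e^{i\chi}\cos(\lambda/2),\qquad b=\sin(\lambda/2).
$$

For $y\le1$, they exist with $|\lambda|<\pi$ and $\lambda(0)=0$, because $c\ne0$ by assumption 2.

For $y\geq1$, the propagator is $F^Te^{-i\Omega\ell\,\vec n\cdot\vec\sigma/2}F$, where $F$ describes the rising edge and $\vec n$ is the rotation axis on the plateau. The unit vector $(\mathrm{Re}\,c,\mathrm{Im}\,c,b)$ is then a fixed linear combination of $\cos(\Omega\ell/2)$ and $\sin(\Omega\ell/2)$, so it moves uniformly along a great circle. By assumption 1, this circle passes through the poles $c=0$. We can therefore take $\chi(y)=\chi(1)$ and $\lambda(y)=\lambda(1)\pm(y-1)$. The sign of the basis vector $|20\rangle$ can be chosen to select the plus sign.

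**A common rotation axis.** Idling for a time $t_p$ on both sides of a lobe multiplies $c$ by $e^{i\Omega_{\max}t_p}$ and leaves $b$ unchanged. Choose $t_p(y)=[2\pi k-\chi(y)]/\Omega_{\max}$, with one integer $k$ large enough that $t_p\ge0$ for all $y$. The padded lobe then implements exactly $e^{-i\lambda(y)\sigma_x/2}$, for either polarity.

**The set of complete swaps.** For $x\in\mathbb R^N$, concatenate $N$ padded lobes with sizes $|x_j|$ and polarities $\operatorname{sgn}x_j$. The waveform depends continuously on $x$, because a lobe vanishes where its polarity changes. It implements a rotation about $\sigma_x$ by the angle $\Lambda(x)=\sum_j\lambda(|x_j|)$.

The set $D=\{x:\Lambda(x)<\pi\}$ is open, symmetric, and contains the origin. It is bounded because $\lambda>-\pi$ and $\lambda(y)\to\infty$. Every point of its boundary has $\Lambda=\pi$ and is thus a complete swap.

**Canceling the errors.** Let $R(t)$ be the propagator from the start of this waveform. For each qubit and each $k<m$, consider the five real numbers

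$$
\int\phi_q\,t^k\,dt,\qquad
\int\omega_q'(\phi_q)\,t^k\,dt,\qquad
\int\omega_q'(\phi_q)\,t^k\,\mathrm{Tr}\big[\sigma_jR^\dagger PR\big]\,dt\quad(j=x,y,z).
$$

Replacing $x$ by $-x$ inverts the flux but changes neither the timing nor $R(t)$. These numbers therefore define a continuous odd map into $\mathbb R^{10m}$.

Borsuk's theorem [14] states that if $D\subset\mathbb R^N$ is open, bounded, symmetric and contains the origin, then every continuous odd map from $\partial D$ to $\mathbb R^{N-1}$ has a zero. For $N=10m+1$, we obtain a complete swap for which all of the above numbers vanish.

This half-pulse satisfies (R2) and makes no contribution to Eq. (3) for polynomials of degree below $m$. Both properties survive a time shift. Playing the half-pulse twice thus gives a gate set that is robust of order $m$ for all $t_{\rm idle}$, with a linear phase as in Appendix B. For another shift-invariant space, we replace $t^k$ by its basis functions, reflected in time in the first integral.

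**Duration.** Let $\lambda_e=\max_{y\le1}|\lambda(y)|$. Since $\Lambda=\pi$, the plateaus last at most $(\pi+N\lambda_e)/g$ in total. The stated bound follows with $t_{\rm edge}=2\eta+2\max_yt_p(y)+\lambda_e/g$. ∎

## Appendix E: Bleeding

*Proof of Theorem 4.* Interpolate a smooth real function $f$ on an interval of length $T$ at the $m$ rescaled zeros of the Chebyshev polynomial of the second kind. The corresponding monic polynomial has $L^1$ norm $T^{m+1}/4^m$. The interpolant $f_m$ has degree below $m$, and the interpolation remainder gives

$$
\int|f-f_m|\,dt\le C\max|f^{(m)}|,\qquad C=\frac{T^{m+1}}{4^m\,m!}. \tag{E1}
$$

Let $\epsilon(t)$ be the flux left in the present slot by all earlier gates. By (R1), we may subtract its interpolant in Eq. (3). With $\|n_q\|\le2$, this gives

$$
\|K\Pi\|\le2\bar\omega'C\max|\epsilon^{(m)}|.
$$

Number the earlier gates $j=0,1,\dots$ backward in time. Gate $j$ ends at least $jT$ before the present slot. With $h(t)=(a/\tau)e^{-t/\tau}$, it contributes $\int h^{(m)}(t-t')\,\phi_q(t')\,dt'$ to $\epsilon^{(m)}(t)$. By (R2), we may subtract the interpolant of the kernel in $t'$. Equation (E1) then bounds this contribution by $\bar\phi\,C\,|a|\,\tau^{-2m-1}e^{-jT/\tau}$. Summing with $\sum_je^{-jT/\tau}\le1+\tau/T$ gives Eq. (9). ∎

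To obtain Eq. (10), consider an infinite train of adjacent two-lobe gates with rectangular lobes of amplitude $\pm\bar\phi$ and negligible idle time. Summing their tails gives

$$
\epsilon(t)=-a\bar\phi\,\tanh(T/4\tau)\,e^{-t/\tau}
$$

in the slot starting at $t=0$. For $T\ll\tau$, this is a constant offset of magnitude $|a|\bar\phi T/4\tau$. Appendix A then gives $|K_{20,11}|=2\bar\omega'|\epsilon\sin(\theta/2)|/g$, which is Eq. (10) for $g=2\pi/T$.
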